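\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uK}{\underline{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{df}{\bf Definition}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}
\newtheorem{exa}{\bf Example}

\begin{document}

\title[Superradiant instability in five dimensions]
{Superradiant instability of five-dimensional black holes and their black strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that a massive field can grow exponentially on a Kerr black hole. In five dimensions this instability was expected to be absent, because there are no stable orbits. An exception has been found numerically for the black string with two equal angular momenta.
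In this paper we prove the instability for arbitrary ratios of the angular momenta.
If a subextremal Myers--Perry black hole with mass parameter $\mu$ has an angular velocity larger than $1/(2\sqrt{\mu})$, then its black string has infinitely many exponentially growing gravitational modes for each wave number in an open interval.
The singly spinning string is included.
No separation of variables is used, and the proof also applies to massive two-form fields and to black rings.
\end{abstract}

\maketitle

\section{Introduction}

The Klein--Gordon equation
\begin{equation}
(-\nabla^c\nabla_c+k^2)u=0
\label{eq:KG}
\end{equation}
on the Kerr spacetime is the basic example of a superradiant instability.
A wave with frequency $\omega$ and azimuthal number $m$ is amplified by the black hole if $0<\omega<m\Omega$, where $\Omega$ is the angular velocity of the horizon, and it cannot escape to infinity if $\omega<k$.
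Shlapentokh-Rothman proved that the two effects together produce exponential growth.

\begin{prop} $($\cite{SR}$)$
On every rotating subextremal Kerr spacetime there is a non-empty open set of masses $k$ for which Eq.(\ref{eq:KG}) has smooth exponentially growing solutions of finite energy.
\end{prop}

The five-dimensional analogue of the Kerr metric is the Myers--Perry metric \cite{MP},
\begin{align}
g={}&-dt^2+\frac{\mu}{\Sigma}\left(dt-a_1\sin^2\theta\,d\phi_1-a_2\cos^2\theta\,d\phi_2\right)^2
+\Sigma\left(\frac{r^2dr^2}{\Delta}+d\theta^2\right) \label{eq:MP}\\
&+(r^2+a_1^2)\sin^2\theta\,d\phi_1^2+(r^2+a_2^2)\cos^2\theta\,d\phi_2^2, \nonumber
\end{align}
where $\Sigma=r^2+a_1^2\cos^2\theta+a_2^2\sin^2\theta$ and $\Delta=(r^2+a_1^2)(r^2+a_2^2)-\mu r^2$.
We take $a_1,a_2\geq0$ and assume that the metric is subextremal, i.e. $a_1+a_2<\sqrt{\mu}$.
The horizon lies at the largest zero $r_+$ of $\Delta$, and its angular velocities are $\Omega_j=a_j/(r_+^2+a_j^2)$.

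The six-dimensional Ricci-flat metric $g+dz^2$ is called a black string.
For a two-tensor $u$ on the five-dimensional spacetime we consider the system
\begin{equation}
-\nabla^c\nabla_cu_{ab}-2R_{acbd}u^{cd}+k^2u_{ab}=0,\qquad \nabla^au_{ab}=0,\qquad \tr u=0,
\label{eq:field}
\end{equation}
with $k>0$.
If $u$ is symmetric, Eq.(\ref{eq:field}) describes a spin two field of mass $k$, and $e^{ikz}u$ solves the linearized Einstein equations on the black string.
If $u$ is skew-symmetric, it describes a two-form field of mass $k$.

The wave number along a string thus acts as a mass.
Marolf and Palmer \cite{MaP} and Cardoso and Lemos \cite{CL} proposed that rotating black strings should therefore have a superradiant instability, distinct from the one of Gregory and Laflamme \cite{GL}.
Cardoso and Yoshida \cite{CY} analyzed scalar fields on singly spinning strings. They concluded that the instability is absent when the black hole has more than four dimensions, and they explained this by the absence of stable orbits (see also \cite[section 5.10]{BCP}).
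Later Dias, Ishii, Murata, Santos and Way \cite{DIMSW} discovered numerically that Eq.(\ref{eq:field}) does have superradiantly unstable modes when $a_1=a_2$.
In that case the larger isometry group reduces the system to ordinary differential equations. They determined the unstable regions in certain decoupled sectors, and they found no instability for scalar and Maxwell fields.
As far as we know, the existence of such modes has not been proved for any value of the parameters, and none has been found for $a_1\neq a_2$.

In this paper we show that the instability does not depend on the equality of the angular momenta.
Let $n\geq2$ be an integer such that
\begin{equation}
\sqrt{\mu}\,\Omega_1>1-\frac1n .
\label{eq:crit}
\end{equation}
Then, for every $k$ slightly smaller than $n\Omega_1$, Eq.(\ref{eq:field}) has infinitely many exponentially growing symmetric mode solutions with azimuthal numbers $(n,0)$ (see Corollary \ref{cor:MP}).
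In particular the singly spinning string is superradiantly unstable when $a_1>\sqrt{\mu}/2$, so the conclusion of \cite{CY} fails for gravitational perturbations in the family considered there.
There is a parallel result for two-forms.
Both are special cases of Theorem \ref{thm:main}, which concerns general stationary vacuum black holes with two axial symmetries.

The reason is that the Newtonian potential $-\mu k^2/r^2$ decays at the same rate as the centrifugal potential.
A tensor can carry two units of its angular momentum as spin, and under (\ref{eq:crit}) the attraction wins in exactly one channel.
A sufficiently attractive inverse-square potential has a geometric sequence of bound states \cite{Case}, as in the Efimov effect \cite{Efi}.
We show that the flux through the horizon moves this sequence into the upper half plane.

The sections are arranged as follows.
In section \ref{sec:set}, we fix the class of spacetimes and collect properties of mode solutions.
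In section \ref{sec:flux}, we determine the sign of the flux through the horizon.
In section \ref{sec:thr}, we study solutions with $\omega=k$.
In section \ref{sec:grow}, we deform one of them into growing modes.
In section \ref{sec:ex}, we apply the result to black strings.
Two estimates are proved in the appendix.

\section{Black holes and mode solutions} \label{sec:set}

Let $X$ be a connected four-manifold with compact boundary $S$ and with an action of the two-torus, generated by $\Phi_1,\Phi_2$.
Set $M=\R_t\times X$ and $H=\R\times S$.

\begin{df} \label{df:bh}
A Ricci-flat Lorentzian metric $g$ on $M$, invariant under $\partial_t,\Phi_1,\Phi_2$, is called a black hole if it has the following properties.\\
(i) The spacetime extends real analytically across $H$, which is an analytic null hypersurface. The Killing field $K=\partial_t+\Omega_1\Phi_1+\Omega_2\Phi_2$ is normal to $H$, and $\nabla_KK=\kappa K$ on $H$ with $\kappa>0$.\\
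(ii) There are smooth invariant functions $\varpi_j$, equal to $\Omega_j$ near $S$, such that $W=\partial_t+\varpi_1\Phi_1+\varpi_2\Phi_2$ is timelike on $M\setminus H$.\\
(iii) Outside a compact set, $X$ is the exterior of a ball in $\R^4=\C^2\ni(w_1,w_2)$ with the standard torus action. With $\rho=|w|$ and a constant $\mu>0$, the Cartesian components satisfy
\begin{equation}
g_{tt}=-1+\mu\rho^{-2}+O(\rho^{-3}),\quad g_{t\alpha}=O(\rho^{-3}),\quad g_{\alpha\beta}=\delta_{\alpha\beta}+O(\rho^{-2}),
\label{eq:AF}
\end{equation}
and each derivative improves the remainders by a factor $\rho^{-1}$.
\end{df}

We work with complex tensors of rank $q=0,1,2$. Those of rank two are symmetric (resp. skew-symmetric) throughout.
We write $\langle u,v\rangle$ for the full contraction of $u$ with $\bar v$.
Let $P=\Delta_L+k^2$, where the Lichnerowicz Laplacian $\Delta_L$ is $-\nabla^c\nabla_c$ in rank $0$ and $1$, and includes the curvature term of Eq.(\ref{eq:field}) in rank $2$.
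For a function $\phi$ and a one-form $\xi$ set
\[
D\phi=d\phi,\qquad (D\xi)_{ab}=\nabla_a\xi_b+\nabla_b\xi_a\quad(\mbox{resp. }\nabla_a\xi_b-\nabla_b\xi_a).
\]
The formal adjoints are $D^*\xi=-\nabla^a\xi_a$ and $(D^*u)_b=-2\nabla^au_{ab}$, and we put $D^*=0$ on functions.
Since $g$ is Ricci-flat, $P$ commutes with $D$, $D^*$, the trace and multiplication by $g$ (see \cite{Lic}).
Commuting covariant derivatives gives
\begin{equation}
D^*D\xi=-qk^2\xi\qquad\mbox{if $\xi$ has rank $q-1$, $P\xi=0$ and $D^*\xi=0$.}
\label{eq:DD}
\end{equation}

\begin{prop} \label{prop:proj}
There is an invariant differential operator $\Pi$ which maps rank two solutions of $Pu=0$ to solutions of Eq.(\ref{eq:field}) and fixes every solution of Eq.(\ref{eq:field}).
\end{prop}
\begin{proof}
In the skew-symmetric case put $u_1=u$.
In the symmetric case put $u_1=u-\alpha g-\nabla d\beta$, where
\[
5\alpha+k^2\beta=\tr u,\qquad k^2\alpha+k^4\beta=\nabla^a\nabla^bu_{ab}.
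\]
In both cases $Pu_1=0$, $\tr u_1=0$ and $D^*D^*u_1=0$.
By Eq.(\ref{eq:DD}) we may take $\Pi u=u_1+(2k^2)^{-1}DD^*u_1$.
\end{proof}

Fix integers $m=(m_1,m_2)$ and set $k_0=m_1\Omega_1+m_2\Omega_2$.
A mode of frequency $\omega$ is a tensor such that
\[
\mathcal{L}_{\partial_t}u=-i\omega u,\qquad \mathcal{L}_{\Phi_j}u=im_ju .
\]
Then $\mathcal{L}_Ku=-i\sigma u$ with $\sigma=\omega-k_0$.
We identify a mode with its restriction to $t=0$, which is a section over $X$ of weight $m$, and we write $P(\omega,k)$ for the induced operator.

For $\eta\in T^*X$, the covector $\tilde\eta=\eta-\sum_j\varpi_j\eta(\Phi_j)dt$ annihilates $W$.
Hence
\begin{equation}
\mathbf{a}(\eta,\eta)=g^{-1}(\tilde\eta,\tilde\eta)
\label{eq:a}
\end{equation}
is positive definite on $X\setminus S$.
On sections of weight $m$ the derivatives along $\Phi_j$ act as operators of order zero.
Therefore $P(\omega,k)$ agrees on such sections with an invariant operator whose principal symbol is the scalar $\mathbf{a}$. In this sense it is elliptic on $X\setminus S$, even inside the ergoregion.

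\begin{prop} \label{prop:uc}
A smooth mode which satisfies $Pu=0$ and vanishes to infinite order on $H$ is zero.
\end{prop}
\begin{proof}
Petersen and Vasy \cite[Theorem 1.8]{PV} proved the following for an analytic Killing horizon with non-vanishing surface gravity and a wave operator on tensors with analytic $K$-invariant coefficients: every smooth solution with $\mathcal{L}_Ku=-i\sigma u$ is analytic near the horizon.
We extend $u$ by zero across $H$ and conclude that $u=0$ near $H$.
Unique continuation for second-order elliptic systems with scalar principal part gives $u=0$ on $X$.
\end{proof}

\section{Flux through the horizon} \label{sec:flux}

In this section $\omega$ is real and $\sigma\neq0$.
The pairing $\langle\cdot,\cdot\rangle$ is indefinite, and we show that the flux nevertheless has a definite sign on divergence-free modes.
The idea of first removing the components along the horizon generator by a gauge transformation is familiar from the canonical energy of Hollands and Wald \cite{HW}.

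The function $y=-g(K,K)/(2\kappa)$ is a defining function of $H$. It is positive just outside $H$, and $\nabla y=K$ on $H$.
Since $H$ is totally geodesic, the skew endomorphism $\nabla K$ maps $TH$ onto $\R K$.
Let $e_1,e_2,e_3$ be a local orthonormal basis of its kernel in $TH$, and let $\uK$ be the null vector orthogonal to them with $g(K,\uK)=-1$.
Then $\nabla_{\uK}K=-\kappa\uK$.
The boost weight $b$ of a component of a tensor in this frame is the number of arguments $K$ minus the number of arguments $\uK$.
For a mode we have on $H$
\begin{equation}
\nabla_Ku=-(i\sigma+b\kappa)u\qquad\mbox{on components of boost weight $b$.}
\label{eq:boost}
\end{equation}
The contraction $\langle\cdot,\cdot\rangle$ pairs boost weight $b$ with boost weight $-b$.

We call a smooth mode $u$ a formal solution if $Pu=O(y^\infty)$.
For two modes set
\[
J_a=\frac{1}{2i}\left(\langle\nabla_au,v\rangle-\langle u,\nabla_av\rangle\right).
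\]
This current is independent of $t$. It is conserved for exact solutions, and up to $O(y^\infty)$ for formal ones.
Since $K\langle u,v\rangle=0$, its flux through $S$ in the direction of increasing $y$ is the Hermitian form
\begin{equation}
F(u,v)=-i\int_S\langle\nabla_Ku,v\rangle\,dA,
\label{eq:F}
\end{equation}
where $dt\,dy\,dA$ is the volume density along $H$.

\begin{prop} \label{prop:formal}
(i) The restriction to $H$ of any smooth mode is the restriction of a formal solution, which is unique up to $O(y^\infty)$.\\
(ii) If $\xi$ and $u$ are formal solutions of ranks $q-1$ and $q$, then $F(D\xi,u)=F(\xi,D^*u)$.
\end{prop}
\begin{proof}
We have $g(\nabla y,\nabla y)=O(y)$. Hence, for a mode $v$ and $l\geq1$,
\[
P(y^lv)=-2l\,y^{l-1}(\nabla_K+c_l)v+O(y^l)
\]
with a real function $c_l$.
By Eq.(\ref{eq:boost}), $\nabla_K+c_l$ is invertible on $H$.
Thus the Taylor coefficients are determined recursively, and Borel's lemma gives (i).

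Let $\chi$ be a function of $y/\epsilon$ which vanishes near $H$ and equals $1$ for $y\geq\epsilon$.
Integration by parts on $X$ gives
\[
\int\langle[P,\chi]u,v\rangle=-2i\int J(\nabla\chi)\longrightarrow-2iF(u,v)\qquad(\epsilon\to0).
\]
From $PD=DP$ we have $[P,\chi]D-D[P,\chi]=[D,\chi]P-P[D,\chi]$. Therefore
\[
\int\langle[P,\chi]D\xi,u\rangle-\int\langle[P,\chi]\xi,D^*u\rangle
=\int\langle[D,\chi]P\xi,u\rangle-\int\langle[D,\chi]\xi,Pu\rangle .
\]
The right-hand side is $O(\epsilon^\infty)$, and we obtain (ii).
\end{proof}

\begin{prop} \label{prop:pos}
Let $u$ be a formal solution of rank $q\leq2$ with $D^*u=O(y^\infty)$.
Then $-\sigma^{-1}F(u,u)\geq0$, and equality holds only if $u=O(y^\infty)$.
\end{prop}
\begin{proof}
We calculate modulo $O(y^\infty)$ and use induction on $q$.
For $q=0$ we have $F(u,u)=-\sigma\int_S|u|^2dA$, and the claim follows from Proposition \ref{prop:formal} (i).

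Let $q=1$ or $2$. We first show that the components of positive boost weight of $D\xi$ on $H$ can be prescribed by a formal solution $\xi$ of rank $q-1$ with $D^*\xi=0$.
For $q=1$ this follows from $(D\xi)(K)=-i\sigma\xi$.
For $q=2$ the components in question are
\[
(D\xi)(K,e_A)=-i\sigma\xi(e_A)\pm e_A(\xi(K)),
\]
and, in the symmetric case, $(D\xi)(K,K)=-2(i\sigma+\kappa)\xi(K)$.
We solve these equations for $\xi(K)$ and $\xi(e_A)$, taking $\xi(K)=0$ in the skew-symmetric case.

We are still free to add a formal solution $\eta$ with $\eta|_H=fK^\flat$.
For every scalar formal solution $\phi$, Proposition \ref{prop:formal} (ii) and Eq.(\ref{eq:boost}) give
\[
-\sigma\int_S(D^*\eta)\bar\phi\,dA=F(\eta,D\phi)=\sigma(\kappa-i\sigma)\int_Sf\bar\phi\,dA .
\]
Hence $D^*\eta=-(\kappa-i\sigma)f$ on $H$.
We can thus arrange $D^*\xi=0$ on $H$, and then $D^*\xi=0$ by Proposition \ref{prop:formal} (i).

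Now choose $\xi$ so that $\tilde u=u-D\xi$ has no components of positive boost weight on $H$.
By Proposition \ref{prop:formal} (ii) and Eq.(\ref{eq:DD}), we have $F(u,D\xi)=0$ and $F(D\xi,D\xi)=-qk^2F(\xi,\xi)$.
Consequently
\begin{equation}
-\sigma^{-1}F(u,u)=-qk^2\sigma^{-1}F(\xi,\xi)+\int_S\langle\tilde u_0,\tilde u_0\rangle\,dA,
\label{eq:sum}
\end{equation}
where $\tilde u_0$ is the part of $\tilde u$ of boost weight zero.
The pairing is positive definite on this part, except for the component $\tilde u(\uK,K)$ of a two-form.
That component vanishes. Indeed, for a two-form with $\tilde u(K,TH)=0$ we have $(\nabla_{e_A}\tilde u)(e_A,K)=0$, and hence
\[
-2i\sigma\,\tilde u(\uK,K)=(D^*\tilde u)(K)=2k^2\xi(K)=0 .
\]
So both terms on the right of Eq.(\ref{eq:sum}) are non-negative.

If their sum is zero, then $\xi=0$, and $u$ has only components of negative boost weight on $H$.
But $F(u,D\eta)=0$ for every formal solution $\eta$, and the components of positive boost weight of $D\eta$ are arbitrary.
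Eqs.(\ref{eq:boost}), (\ref{eq:F}) now give $u|_H=0$, and Proposition \ref{prop:formal} (i) completes the proof.
\end{proof}

\section{Solutions at the threshold frequency} \label{sec:thr}

From now on $n\geq2$ is an integer, $m=(n,0)$ (resp. $m=(n-1,1)$), and we assume
\begin{equation}
n-1<\sqrt{\mu}\,k_0<n .
\label{eq:hyp}
\end{equation}
We take $k$ close to $k_0$ and set $\nu=\sqrt{\mu k^2-(n-1)^2}$.

We describe $P$ near infinity, acting on the Cartesian components of two-tensors.
Put $\tau=\log\rho$ and $p^2=k^2-\omega^2$.
By Eq.(\ref{eq:AF}), $g^{tt}=-1-\mu\rho^{-2}+O(\rho^{-3})$ and the Christoffel symbols are $O(\rho^{-3})$. Hence
\begin{align}
&\rho^3P(\omega,k)\rho^{-1}=L_p+\mu p^2+E(\omega), \label{eq:end}\\
&L_p=-\partial_\tau^2+A+p^2e^{2\tau},\qquad A=1-\Delta_{S^3}-\mu k^2 . \nonumber
\end{align}
Here $E(\omega)$ is a second-order operator on the cylinder, polynomial in $\omega$, whose coefficients are $O(e^{-\tau})$ together with all derivatives.

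The operator $A$ has the eigenvalue $(l+1)^2-\mu k^2$ on spherical harmonics of degree $l$.
A constant two-tensor has a torus weight $m'$ with $|m_1'|+|m_2'|\leq2$, and $m'=(2,0)$ does not occur for two-forms.
Its product with a harmonic of degree $l$ can have weight $m$ only if $l\geq|m_1-m_1'|+|m_2-m_2'|$.
Therefore $l\geq n-2$, and $l=n-2$ occurs only for the multiples of
\begin{equation}
Y=c_0(w_1/\rho)^{n-2}\,dw_1\otimes dw_1\qquad(\mbox{resp. }Y=c_0(w_1/\rho)^{n-2}\,dw_1\wedge dw_2).
\label{eq:Y}
\end{equation}
We choose $c_0$ so that $\int_{S^3}\langle Y,Y\rangle=1$.
On sections of weight $m$ we then have
\[
AY=-\nu^2Y,\qquad A\geq n^2-\mu k^2>0\ \mbox{ on }Y^\perp ,
\]
where the orthogonal complement and all norms refer to the Euclidean metric.

Fix $0<\delta<1/2$ with $\delta^2<n^2-\mu k_0^2$, and a large integer $j$.
Let $\cY$ be the Hilbert space of sections $f$ of weight $m$ which are in $H^j$ on compact subsets of $X$ and satisfy $\rho^3f\in e^{-\delta\tau}H^j$ on the cylindrical end.
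Let $\cX$ be the Hilbert space of sections $u$ of weight $m$ which satisfy $\rho u\in e^{-\delta\tau}H^{j+2}$ on the end and lie locally in the space $\cD^j$ of the appendix.
The latter is $H^{j+2}$ away from $S$, and near $S$ its norm is equivalent to $\|u\|_{H^{j+1}}+\|P(k_0,k_0)u\|_{H^j}$.

\begin{prop} \label{prop:fred}
(i) For $k$ in a complex neighborhood of $k_0$, the operator $P(k,k):\cX\to\cY$ is Fredholm of index $-1$.\\
(ii) For $(\omega,k)$ near $(k_0,k_0)$, a solution of $P(\omega,k)u=0$ which lies locally in $\cD^j$ is smooth up to $S$.
\end{prop}

The proof is given in the appendix.
Let $\chi(\tau)$ be a cutoff which is supported in the end and in $\tau>0$, and which equals $1$ for large $\tau$.

\begin{prop} \label{prop:thr}
Let $k\neq k_0$ be real, and let $u\neq0$ be a solution of $P(k,k)u=0$ of the form
\[
u=u_0+\chi\rho^{-1}(ae^{-i\nu\tau}+be^{i\nu\tau})Y,\qquad u_0\in\cX,\quad a,b\in\C.
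\]
Then $u$ satisfies Eq.(\ref{eq:field}), and $(k_0-k)(|b|^2-|a|^2)>0$.
\end{prop}
\begin{proof}
Call a mode $v$ decaying if $\rho v\in e^{-\delta\tau}H^l$ on the end for all $l$.
A decaying solution has zero flux through large spheres, so $F(v,v)=0$.
If moreover $D^*v=0$, then $v=0$ by Propositions \ref{prop:pos} and \ref{prop:uc}.

By elliptic regularity on the cylinder, $u_0$ is decaying.
The tensor $Y$ is trace-free for the flat metric and has no component along $dt$.
Hence $\tr u$, $D^*u$ and $D^*D^*u$ are decaying solutions.
The functions $\tr u$ and $D^*D^*u$ therefore vanish, and then so does $D^*u$.

Finally, evaluating the flux on large spheres gives $F(u,u)=\nu(|b|^2-|a|^2)$.
Since $\sigma=k-k_0$, the inequality follows from Propositions \ref{prop:pos} and \ref{prop:uc}.
\end{proof}

For $\zeta\in\C$ and $(u_0,c)\in\cX\oplus\C$, define
\[
\iota_\zeta(u_0,c)=u_0+c\chi\rho^{-1}(e^{-i\nu\tau}+\zeta e^{i\nu\tau})Y,\qquad
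T_k(\zeta)=P(k,k)\iota_\zeta .
\]
By Eq.(\ref{eq:end}) and Proposition \ref{prop:fred}, $T_k(\zeta):\cX\oplus\C\to\cY$ is a holomorphic family of Fredholm operators of index zero.

\begin{prop} \label{prop:zeta}
There is $\epsilon>0$ with the following property.
For $k_0-\epsilon<k<k_0$, the operator $T_k(\zeta)$ is invertible for all $\zeta\in\C$ except one value $\zeta_*$, and $1<|\zeta_*|<e^{\pi\nu/4}$.
\end{prop}
\begin{proof}
For real $k\neq k_0$, Proposition \ref{prop:thr} shows that $T_k(1)$ is injective, hence invertible.
By the analytic Fredholm theorem, $T_k(1)^{-1}$ is meromorphic near $k_0$.
Set $u_+=\chi\rho^{-1}e^{i\nu\tau}Y$ and
\[
(u_1,\gamma(k))=T_k(1)^{-1}P(k,k)u_+ .
\]
The difference $T_k(\zeta)-T_k(1)$ is the rank one map $(u_0,c)\mapsto(\zeta-1)cP(k,k)u_+$.
Hence, for real $k\neq k_0$, $T_k(\zeta)$ fails to be invertible exactly when $1+(\zeta-1)\gamma=0$.

We apply Proposition \ref{prop:thr} to the solution $u_+-\iota_1(u_1,\gamma)$, for which $a=-\gamma$ and $b=1-\gamma$.
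It follows that
\[
\zeta_*(k)=\frac{\gamma(k)-1}{\gamma(k)}\in\C\cup\{\infty\}
\]
satisfies $|\zeta_*|>1$ for $k<k_0$ and $|\zeta_*|<1$ for $k>k_0$.
Being meromorphic, $\zeta_*$ is continuous at $k_0$ as a map to the Riemann sphere.
Thus $|\zeta_*(k_0)|=1$, and the proposition follows.
\end{proof}

\section{Exponentially growing modes} \label{sec:grow}

In this section we fix $k\in(k_0-\epsilon,k_0)$ and let $p$ tend to zero in the sector $|\arg p|<\pi/8$.

We define a right inverse $G_p$ of $L_p$ on $\R\times S^3$.
On $Y^\perp$ it is the inverse in $L^2$.
On the multiples of $Y$ it is the integral operator with kernel
\begin{equation}
I_{i\nu}(pe^{\tau_<})K_{i\nu}(pe^{\tau_>}),\qquad \tau_<=\min(\tau,\tau'),\quad\tau_>=\max(\tau,\tau'),
\label{eq:IK}
\end{equation}
where $I_{i\nu}$ and $K_{i\nu}$ are the modified Bessel functions.
Their expansions at the origin show that Eq.(\ref{eq:IK}) differs by $O(|p|^2)$, locally uniformly in $(\tau,\tau')$, from
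\begin{equation}
\frac{e^{i\nu\tau_<}\left(e^{-i\nu\tau_>}+\zeta(p)e^{i\nu\tau_>}\right)}{2i\nu},\qquad
\zeta(p)=\frac{\Gamma(-i\nu)}{\Gamma(i\nu)}\left(\frac p2\right)^{2i\nu}.
\label{eq:G0}
\end{equation}
Note that $|\zeta(p)|=e^{-2\nu\arg p}$.
Let $G_p^0$ be the right inverse of $L_0$ which is the inverse in $L^2$ on $Y^\perp$ and has the kernel (\ref{eq:G0}) on the multiples of $Y$.

\begin{prop} \label{prop:green}
Let $f\in e^{-\delta\tau}H^j$ have weight $m$ and support in $\tau\geq0$.
Then $e^{2\tau}G_pf\in H^j$, and on the half-cylinder $\tau\geq0$ we have
\[
\|e^{-\delta\tau}(G_p-G_p^0)f\|_{H^{j+2}}+\|e^{-\delta\tau}p^2e^{2\tau}G_pf\|_{H^j}\leq o(1)\|e^{\delta\tau}f\|_{H^j}
\]
as $p\to0$, uniformly in $f$ and in $\arg p$.
\end{prop}

This is also proved in the appendix. We now obtain the main theorem.

\begin{thm} \label{thm:main}
Let $g$ be a black hole in the sense of Definition \ref{df:bh}, let $n\geq2$ be an integer, and set $k_0=n\Omega_1$ (resp. $k_0=(n-1)\Omega_1+\Omega_2$).
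Assume that $n-1<\sqrt{\mu}\,k_0<n$.
Then there is $\epsilon>0$ such that the following holds for each $k\in(k_0-\epsilon,k_0)$.
For all large integers $N$, Eq.(\ref{eq:field}) has a non-zero symmetric (resp. skew-symmetric) mode solution with azimuthal numbers $(n,0)$ (resp. $(n-1,1)$), which is smooth up to the horizon and decays exponentially at spatial infinity.
Its frequency satisfies
\begin{equation}
\omega_N=k+(C+o(1))\exp\left(-\frac{2\pi N}{\sqrt{\mu k^2-(n-1)^2}}\right)\qquad(N\to\infty),
\label{eq:freq}
\end{equation}
where $\re C<0$ and $\im C>0$. In particular these solutions grow exponentially in time.
\end{thm}
\begin{proof}
Let $\epsilon$ be as in Proposition \ref{prop:zeta}, and put $\omega=\sqrt{k^2-p^2}$.
For $x\in\cX\oplus\C$ set
\[
u=\iota_{\zeta(p)}x,\qquad v=\chi\rho u,\qquad f=L_0v ,
\]
where $v$ is extended by zero to $\R\times S^3$.
Then $\|e^{\delta\tau}f\|_{H^j}\leq C_1\|x\|$ with $C_1$ independent of $p$.

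We have $G_p^0f=v$. This is clear on $Y^\perp$.
The $Y$-component of $G_p^0f-v$ solves the homogeneous equation. It is a multiple of $e^{i\nu\tau}$ near $-\infty$ and is asymptotic to a multiple of $e^{-i\nu\tau}+\zeta(p)e^{i\nu\tau}$ at $+\infty$, so it vanishes.

Define
\[
U_px=u+\chi\rho^{-1}(G_pf-v),\qquad \cT(p)x=P(\omega,k)U_px .
\]
Near infinity $\rho U_px=G_pf$, and Eq.(\ref{eq:end}) gives
\[
\rho^3\left(\cT(p)-T_k(\zeta(p))\right)x=E(\omega)(G_pf-v)+(E(\omega)-E(k))v+\mu p^2G_pf .
\]
Since $2\delta<1$, Proposition \ref{prop:green} shows that each term on the right is $o(1)\|x\|$ in $e^{-\delta\tau}H^j$.
On a compact part of $X$, the correction $U_px-u$ is $o(1)\|x\|$ in $H^{j+2}$, and $P(\omega,k)-P(k,k)$ is a first-order operator with coefficients $O(|p|^2)$.
Thus $\cT(p):\cX\oplus\C\to\cY$ is bounded and holomorphic in $p$, and
\begin{equation}
\|\cT(p)-T_k(\zeta(p))\|\longrightarrow0\qquad(p\to0).
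\label{eq:conv}
\end{equation}
In particular $\cT(p)$ is Fredholm of index zero for small $p$.

Write $p=e^\lambda$. The function $\zeta(e^\lambda)$ has period $\pi/\nu$.
By Proposition \ref{prop:zeta} it takes the value $\zeta_*$ at the points
\[
\lambda_N=\lambda_0-\frac{\pi N}{\nu},\qquad \im\lambda_0=-\frac{\log|\zeta_*|}{2\nu}\in\left(-\frac\pi8,0\right).
\]
Fix a small $\eta>0$.
On the circles $|\lambda-\lambda_N|=\eta$, the inverse of $T_k(\zeta(e^\lambda))$ is bounded independently of $N$.
By Eq.(\ref{eq:conv}) the same is true of $\cT(e^\lambda)^{-1}$ for large $N$.

Suppose that $\cT(e^\lambda)$ is invertible on the whole disc $|\lambda-\lambda_N|\leq\eta$ for infinitely many $N$.
The maximum principle then bounds $\|\cT(e^{\lambda_N})^{-1}\|$ along this sequence, and Eq.(\ref{eq:conv}) implies that $T_k(\zeta_*)$ is invertible. This is a contradiction.
Since $\eta$ is arbitrary, for all large $N$ there are $p_N=e^{\lambda_N+o(1)}$ and unit vectors $x_N$ with $\cT(p_N)x_N=0$.
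The frequencies $\omega_N=\sqrt{k^2-p_N^2}$ satisfy Eq.(\ref{eq:freq}) with $C=-e^{2\lambda_0}/(2k)$.

The mode $u_N=U_{p_N}x_N$ solves $Pu_N=0$, and it is smooth up to $H$ by Proposition \ref{prop:fred} (ii).
It is square integrable on $X$ by Proposition \ref{prop:green}.
At infinity $P(\omega_N,k)$ tends to $-\Delta_{\R^4}+p_N^2$, and $\re p_N^2>0$.
The usual weighted elliptic estimate therefore shows that $u_N$ decays exponentially with all derivatives.

It remains to impose the constraints.
By Proposition \ref{prop:proj}, $\Pi u_N$ is a solution of Eq.(\ref{eq:field}) with the same frequency, regularity and decay, and we must show that it is non-zero.
We have $T_k(\zeta_*)x_N\to0$, and $T_k(\zeta_*)$ is Fredholm.
Hence every subsequence of $(x_N)$ has a further subsequence which converges to a unit vector $x_*$ in its kernel.
Along it $u_N$ converges to $u_*=\iota_{\zeta_*}x_*\neq0$, with all derivatives on compact subsets of $X\setminus S$ by ellipticity.
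Proposition \ref{prop:thr} gives $\Pi u_*=u_*$.
Therefore $\Pi u_N\neq0$ for all large $N$.
\end{proof}

\section{Myers--Perry black strings} \label{sec:ex}

We apply Theorem \ref{thm:main} to the metric (\ref{eq:MP}).

\begin{cor} \label{cor:MP}
Let $g$ be a subextremal Myers--Perry metric and $n\geq2$.\\
(i) If $\sqrt{\mu}\,\Omega_1>1-1/n$, there is $\epsilon>0$ such that, for every wave number $k\in(n\Omega_1-\epsilon,n\Omega_1)$, the linearized Einstein equations on $g+dz^2$ have infinitely many exponentially growing mode solutions which are not pure gauge.\\
(ii) If $k_0=(n-1)\Omega_1+\Omega_2$ satisfies $\sqrt{\mu}\,k_0>n-1$, there is $\epsilon>0$ such that a two-form field of any mass $k\in(k_0-\epsilon,k_0)$ has infinitely many exponentially growing modes on $g$.
\end{cor}
\begin{proof}
Near $r=r_+$ we replace $t,\phi_1,\phi_2$ by ingoing coordinates, in which $g$ extends analytically across a future Killing horizon with $\kappa>0$ (see \cite{MP,ER}).
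The vector field $\partial_t+\sum_ja_j(r^2+a_j^2)^{-1}\partial_{\phi_j}$ has squared length
\[
-\frac{r^2\Sigma\Delta}{(r^2+a_1^2)^2(r^2+a_2^2)^2},
\]
and $K$ is timelike just outside the horizon. Interpolating between them gives $W$.
Eq.(\ref{eq:AF}) holds with $w_1=r\sin\theta\,e^{i\phi_1}$ and $w_2=r\cos\theta\,e^{i\phi_2}$.

Subextremality gives $a_1a_2<r_+^2$, and hence
\begin{equation}
\mu\Omega_1^2=\frac{a_1^2(r_+^2+a_2^2)}{r_+^2(r_+^2+a_1^2)}<1,\qquad \mu\Omega_2^2<1 .
\label{eq:less}
\end{equation}
So the upper bound in Eq.(\ref{eq:hyp}) is automatic, and Theorem \ref{thm:main} applies.

Suppose that $e^{ikz}u$ is the Lie derivative of $g+dz^2$ along a vector field $V$.
The components containing $z$ give $\partial_zV_z=0$ and $\partial_zV_a=-\partial_aV_z$.
Then $e^{ikz}u$ is an affine function of $z$, which forces $u=0$.
\end{proof}

\begin{exa}
In the singly spinning case $a_2=0$ we have $\Omega_1=a_1/\mu$.
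Taking $n=2$, we see that the string is unstable at wave numbers slightly below $2a_1/\mu$ whenever $\sqrt{\mu}/2<a_1<\sqrt{\mu}$.
\end{exa}

\begin{exa}
If $a_1=a_2=a$, then $\sqrt{\mu}\,\Omega_1=a/r_+$.
Both parts of Corollary \ref{cor:MP} apply when $1-1/n<a/r_+<1$, and the instability is present as soon as $a>r_+/2$.
Since $\mu<4r_+^2$, the wavelength $2\pi/k$ is less than $4\pi r_+/(n-1)$.
Hence there are unstable strings wrapped on a circle which is arbitrarily short compared with the horizon radius.
\end{exa}

\begin{exa}
Definition \ref{df:bh} places no restriction on the topology of the horizon, and it covers the balanced black ring of Emparan and Reall.
In terms of the shape parameter $\nu_R\in(0,1)$, denoted by $\nu$ in \cite{ER}, its mass and angular velocity satisfy $\mu\Omega_1^2=2\nu_R/(1+\nu_R)$.
Theorem \ref{thm:main} with $n=2$ gives growing spin two modes for $\nu_R>1/7$.
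\end{exa}

\section{Summary and concluding remarks}

We proved that massive fields of rank two are superradiantly unstable on sufficiently rapidly rotating five-dimensional black holes, and hence that the corresponding black strings are linearly unstable.
The criterion involves only the mass and the angular velocities, and the unstable frequencies accumulate geometrically at $\omega=k$.

The criterion also agrees with the negative results of \cite{CY,DIMSW} for fields of lower spin.
For a function or a one-form of weight $m$, the orbital degree satisfies $l+1\geq|m_1|+|m_2|$.
By Eq.(\ref{eq:less}), the operator $A$ is then positive for $0<k\leq k_0$ on every subextremal Myers--Perry spacetime, so the mechanism above is not available.

We have not proved stability when the criterion fails, and we have treated only wave numbers near $k_0$.
The inverse-square attraction produces oscillation on the whole interval $(n-1)/\sqrt{\mu}<k<k_0$.
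To extend the construction to this interval one would need, in particular, the bound $|\zeta_*|<e^{\pi\nu}$ on the amplification at the threshold.

\appendix

\section{Estimates at the horizon and at infinity}

\subsection{Proof of Proposition \ref{prop:fred}}

The estimate near $S$ is a form of the red-shift estimate \cite{DR}, whose use in Fredholm theory is due to Vasy \cite{Vas} and Warnick \cite{War}. We give the argument in the form needed here.

Choose an invariant density on $X$, and an invariant positive metric with a compatible connection on the bundle of tensors over $X$.
With $\mathbf{a}$ as in Eq.(\ref{eq:a}), set $Q_0=\nabla^*\mathbf{a}\nabla+1$.
On sections of weight $m$ we have $P(\omega,k)=Q_0+B$, where $B$ is an invariant first-order operator.
Put $Q_s=Q_0+sB$ for $0\leq s\leq1$.

Let $X_R$ be the compact part of $X$ bounded by $\rho=R$.
Let $\cD^j$ be the completion of the smooth sections of weight $m$ on $X_R$ which vanish at $\rho=R$, with respect to $\|u\|_{H^{j+1}}+\|Q_0u\|_{H^j}$.
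We claim that, for all large $j$ and for $(\omega,k)$ near $(k_0,k_0)$,
\begin{equation}
\|u\|_{H^{j+1}}\leq C\,\mathcal{N}(u),\qquad \mathcal{N}(u)=\|Q_su\|_{H^j}+\|u\|_{H^j}.
\label{eq:red}
\end{equation}
By ellipticity away from $S$, it suffices to treat smooth $u$ supported in a thin collar $y\leq\epsilon$.

The kernel of $\mathbf{a}$ on $S$ is spanned by $dy$, and $\mathbf{a}(dy,dy)=2\kappa y+O(y^2)$.
We transport coordinates $\vartheta$ on $S$ along the smooth vector field $\mathbf{a}(dy,\cdot)/\mathbf{a}(dy,dy)$, and we trivialize the bundle in this direction.
After division by a positive function, $Q_s$ takes the form
\[
-y\partial_y^2-\Delta_y+B_s .
\]
Here $\Delta_y$ is a Laplacian on $S$ depending smoothly on $y$, and $B_s$ has order one.
Let $\beta$ bound the coefficient of $\partial_y$ in $B_s$.

Elliptic estimates on $S$, applied to the equation and to its $y$-derivatives, give
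\[
\|\nabla_\vartheta^2u\|_{H^{j-1}}\leq C_j\epsilon\|u\|_{H^{j+1}}+C_j\mathcal{N}(u),
\]
with $C_j$ independent of $\epsilon$.
By interpolation, for every $\eta>0$ and sufficiently small $\epsilon$,
\begin{equation}
\|\nabla_\vartheta u\|_{H^j}\leq\eta\|u\|_{H^{j+1}}+C\,\mathcal{N}(u).
\label{eq:tan}
\end{equation}

Next we apply $\partial_y^j$ to the equation, set $h=\partial_y^ju$, and take the real part of the $L^2$ product with $-\partial_yh$.
The terms $-y\partial_y^2h-j\partial_yh$ contribute $(j-\frac12)\|\partial_yh\|^2$.
The term $-\Delta_yh$ contributes the non-negative boundary term $\frac12\int_S|\nabla_\vartheta h|^2$ and errors containing a factor $\nabla_\vartheta h$.
Therefore
\[
(j-\tfrac12-\beta)\|\partial_y^{j+1}u\|^2\leq C_j\|u\|_{H^{j+1}}\left(\|\nabla_\vartheta u\|_{H^j}+\mathcal{N}(u)\right).
\]
For $j>\beta+\frac12$, this and Eq.(\ref{eq:tan}) prove Eq.(\ref{eq:red}).

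Thus $Q_s:\cD^j\to H^j$ is semi-Fredholm, with index independent of $s$.
We show that $Q_0$ is invertible. It is injective by integration by parts.
Form a manifold from $X_R\times S^1$ by collapsing the circles over $S$, with $\sqrt{y}\,e^{i\varphi}$ as a smooth coordinate.
Since $4\partial_yy\partial_y$ is the radial part of the planar Laplacian, $Q_0$ is the restriction to $S^1$-invariant sections of a positive elliptic operator with smooth coefficients on this manifold.
Smooth invariant sections are smooth in $y$.
Solving the Dirichlet problem, we see that the range of $Q_0$ contains all smooth sections of weight $m$. Being closed, it is the whole space.

Hence $P(\omega,k):\cD^j\to H^j$ has index zero for every large $j$.
When $j$ increases, the dimension of the kernel cannot increase and that of the cokernel cannot decrease, so both are constant.
It follows that $u\in\cD^j$ is smooth whenever $P(\omega,k)u$ is smooth.
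Applying this to a solution multiplied by a cutoff, we obtain (ii).

For (i), we cut $X$ along $\rho=R$ and impose Dirichlet conditions on both sides.
This changes neither the Fredholm property nor the index, because the operator is elliptic with positive scalar symbol near the cut.
The inner problem has index zero.
On the outer side consider $L_0:e^{-\delta\tau}H^{j+2}\to e^{-\delta\tau}H^j$ with the Dirichlet condition, at $k=k_0$.
It is invertible on $Y^\perp$, where $A>\delta^2$.
On the multiples of $Y$, the equation $(-\partial_\tau^2-\nu^2)v=f$ has exactly one solution in $e^{-\delta\tau}H^{j+2}$, and the Dirichlet condition imposes one constraint on $f$.
So the index is $-1$.
For large $R$ the term $E(k_0)$ has small norm and does not change it.
This proves (i) at $k_0$, and hence near $k_0$. \qed

\subsection{Proof of Proposition \ref{prop:green}}

Put $s=pe^\tau$ and $v=G_pf$. Note that $\re s^2\geq|s|^2/\sqrt2$.
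All constants below are independent of $p$.

On $Y^\perp$ the operator $L_p$ is coercive.
Taking the product of $L_pv=f$ with $v$ gives $\|v\|_{H^1}+\|sv\|\leq C\|f\|$.
Taking the product with $|s|^2v$, where the weight is first truncated, gives
\[
2^{-1/2}\|s^2v\|^2\leq\|f\|\,\|s^2v\|+C\|sv\|^2 .
\]
Hence $\|v\|_{H^2}+\|s^2v\|\leq C\|f\|$.
Since $[A,L_p]=0$ and $[\partial_\tau,L_p]=2s^2$, induction yields
\[
\|v\|_{H^{j+2}}+\|s^2v\|_{H^j}\leq C\|f\|_{H^j}.
\]
Splitting the cylinder at $|s|=1$, we get $\|e^{-\delta\tau}s^2v\|_{H^j}\leq C|p|^\delta\|f\|_{H^j}$.
Now $(G_p-G_p^0)f=-L_0^{-1}(s^2v)$, and $L_0^{-1}$ is bounded from $e^{\delta\tau}H^j$ to $e^{\delta\tau}H^{j+2}$.
This proves the proposition on $Y^\perp$.

On the multiples of $Y$ we use the standard bounds for Bessel functions.
With $s'=pe^{\tau'}$, they show that the kernel (\ref{eq:IK}) is bounded in modulus by
\[
C(1+|s|)^{-1/2}(1+|s'|)^{-1/2}\exp\left(-\tfrac12\bigl||s|-|s'|\bigr|\right).
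\]
Thus $G_p$ maps $L^1$ to $L^\infty$.
For $|s'|\leq1$ the kernel of $s^2G_p$ is at most $C|s|^2e^{-|s|/2}$, and for $|s'|\geq1$ it satisfies Schur's test.
Hence $s^2G_p$ is uniformly bounded on $L^1\cap L^2$.

The derivatives of $f$ up to order $j$ belong to $L^1\cap L^2$, and $\partial_\tau v=G_p(\partial_\tau f-2s^2v)$.
By induction and by the equation, $s^2v$ is bounded in $H^j(\R)$, and $v$ is bounded in $H^{j+2}$ of every unit interval, by $C\|e^{\delta\tau}f\|_{H^j}$.
The same local bound holds for $G_p^0f$.

Because of the weight $e^{-\delta\tau}$, it now suffices to prove the asserted convergence on bounded intervals.
There $s^2v=O(|p|^2)\|e^{\delta\tau}f\|_{H^j}$ in $H^j$.
The difference of the kernels (\ref{eq:IK}) and (\ref{eq:G0}) is bounded and tends to zero locally uniformly, so $(G_p-G_p^0)f=o(1)\|e^{\delta\tau}f\|$ uniformly on bounded intervals.
The equation $L_0(G_p-G_p^0)f=-s^2v$ improves this to convergence in $H^{j+2}$. \qed

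\end{document}
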